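\documentclass[12pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=cyan]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\pd}{\partial}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
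\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Nakano positive bundles as direct images]{On the Realization of Nakano Positive Vector Bundles as Direct Images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berndtsson's theorem says that the adjoint direct image of a positive line bundle is Nakano positive. We prove that the converse is true locally and false globally. Every Nakano positive Hermitian vector bundle is locally isometric to the bundle of weighted Bergman spaces of a pseudoconvex domain with a strictly plurisubharmonic weight. It is also locally an orthogonal summand of the direct image of a positive line bundle under a smooth projective fibration. On the other hand, we construct a Nakano positive bundle of rank two on a projective surface that receives no non-zero morphism from the adjoint direct image of any ample line bundle, even if singular fibers and multiplier ideals are allowed.
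\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Berndtsson's theorem on direct images is a principal source of Nakano positive vector bundles. This paper asks whether all Nakano positive bundles come from this source.

Let $(E,h)$ be a Hermitian holomorphic vector bundle of rank $r$ over a complex manifold $Y$ of dimension $m$. Metrics are smooth unless we say otherwise. Given $y\in Y$, choose coordinates $t$ centered at $y$ and a holomorphic frame that is \textit{normal}, i.e. $h(0)=I$ and $dh(0)=0$. Then $(E,h)$ is \textit{Nakano positive} at $y$ if the Hermitian form
\begin{equation}\label{Eq:Nakano}
\mathcal{N}_h(u_1,\dots,u_m):=-\sum_{j,k}\frac{\pd^2h}{\pd t_j\pd\bar t_k}(0)(u_j,u_k),\quad u_j\in\CC^r,
\end{equation}
is positive definite on $\CC^{mr}$.

\begin{theorem}[Berndtsson \cite{Ber09}]\label{Thm:Berndt}
Let $p:X\to Y$ be a proper holomorphic submersion and $(L,h_L)$ a positive Hermitian line bundle on $X$. Then the $L^2$ metric on $p_*(K_{X/Y}\otimes L)$ is Nakano positive.
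\end{theorem}

Berndtsson also proved a version for the weighted Bergman spaces
$$A^2(D;e^{-\varphi_t}):=\left\{f\in\calO(D):\int_D|f|^2e^{-\varphi_t}d\lambda<+\infty\right\},$$
where $D$ is pseudoconvex and $\varphi(t,z)=\varphi_t(z)$ is plurisubharmonic (\textit{psh}). These results strengthen his theorem on the psh variation of Bergman kernels \cite{Ber06}, which is the complex counterpart of Pr\'ekopa's theorem.

Several converses are known, in the spirit of the converse $L^2$ theory of Deng-Ning-Wang-Zhou \cite{DNWZ}. They are due to Li-Zhou \cite{LZ} and Xu-Yang \cite{XY25,XY26}. In these results the fibration and the weight are given. If the conclusion of Berndtsson's theorem survives every semi-positive twist of the weight, then the weight is psh. Thus they concern the necessity of the \textit{hypothesis}.

Here we ask whether the \textit{conclusion} characterizes direct images. Only $(E,h)$ is given, and both the fibration and the line bundle have to be found. The obvious candidate is the bundle $\PP(E)$ of hyperplanes in $E$, with $L=\calO_E(r+1)\otimes(\det E)^{-1}$. Its direct image is $(E,h)$ up to a constant factor. However, the induced metric on $L$ is positive only when $(r+1)\Theta_h-\tr\Theta_h\cdot\mathrm{Id}$ is Griffiths positive. This already fails for the sum of two line bundles on a disc with curvatures $\omega$ and $3\omega$.\\

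Our first result is a local converse of Berndtsson's theorem in every rank and dimension. It recovers the metric itself on a whole neighborhood.

\begin{mainthm}\label{Thm:Local}
Let $(E,h)$ be a Hermitian holomorphic vector bundle of rank $r$ over a complex manifold of dimension $m$, and assume that it is Nakano positive at a point $y$. Set $n:=r+(m+2)r(r-1)$. Then the following hold on some coordinate ball $U$ centered at $y$.
\begin{itemize}
\item[(i)] There exist a pseudoconvex domain $\Omega\subset U\times\CC^n$ with fibers $\Omega_t$, a smooth strictly psh function $\varphi$ on $\Omega$, functions $f_1,\dots,f_r\in\calO(\Omega)$ and a holomorphic frame $e_1,\dots,e_r$ of $E|_U$ such that, for every $t\in U$, the functions $f_j(t,\cdot)$ form a basis of $A^2(\Omega_t;e^{-\varphi_t})$ and
$$h_t(e_j,e_k)=\int_{\Omega_t}f_j\overline{f_k}\,e^{-\varphi_t}d\lambda.$$
\item[(ii)] There exist a proper holomorphic submersion $p:X\to U$ with connected $n$-dimensional fibers, a positive Hermitian line bundle $(L,h_L)$ on $X$, and a finite abelian group $G$ acting on $(X,L,h_L)$ over $U$, such that $(E,h)|_U$ is holomorphically isometric to $p_*(K_{X/U}\otimes L)^G$ with its $L^2$ metric.
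\end{itemize}
\end{mainthm}

Averaging over $G$ is a holomorphic orthogonal projection. Together with Theorem \ref{Thm:Berndt}, this shows that \textit{a Hermitian bundle is Nakano positive if and only if it is locally a holomorphic orthogonal summand of the direct image of a positive line bundle}. By (i), bundles of Bergman spaces satisfy no universal local condition, of any order, that does not hold for all Nakano positive metrics.

The idea of the proof comes from Hodge theory. If $Z(t)$ is a holomorphic $q\times r$ matrix with $Z(0)=0$, then the form \eqref{Eq:Nakano} of the metric $I-Z^*Z$ is $|\sum_j\pd_jZ(0)u_j|^2$. For $q=mr$, every semi-positive form is of this type. Such metrics appear on Hodge bundles of families of curves, with $Z$ the period map. We construct a unitary local system on a punctured sphere for which the period map, as a function of the punctures, is a \textit{submersion} to the space of all $q\times r$ matrices. For $r=1$, such period maps are familiar from Deligne-Mostow \cite{DM}. This gives the prescribed curvature at $y$, and a linear correction of the weight then gives the prescribed metric.\\

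Next, we turn to the global problem on a projective manifold. We no longer prescribe the metric, and we allow singular fibers and singular weights. A singular metric $h_L$ on $L$ is called \textit{algebraic} if its weight is $\frac1j\log\sum_l|g_l|^2$ for finitely many non-zero sections $g_l\in H^0(X,L^{j})$. We write $\calI(h_L)$ for the multiplier ideal sheaf. Even with this freedom, the converse fails.

\begin{mainthm}\label{Thm:Global}
There exist a smooth projective surface $Y$ and a Nakano positive vector bundle $E$ of rank two on $Y$ with the following property. Let $p:X\to Y$ be any surjective morphism from a projective manifold. Let $L$ be any line bundle on $X$ with a singular metric $h_L$ that is algebraic or whose curvature is a K\"ahler current. Then
$$\Hom\big(p_*(K_{X/Y}\otimes L\otimes\calI(h_L)),E\big)=0.$$
In particular, $E$ is neither a direct summand nor a quotient of $p_*(K_{X/Y}\otimes L)$ for any ample or semi-ample $L$.
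\end{mainthm}

The rank and the dimension are the smallest possible. A positive line bundle is its own direct image under the identity map, and every ample bundle on a curve is a summand of a direct image (see Section \ref{Sec:Curves}).

The proof uses the fact that being a direct image is an algebraic property, so it is preserved by field automorphisms of $\CC$. We construct an algebraic family $\{E_s\}_{s\in\CC}$ such that $E_1$ is Nakano positive, while $E_0$ is a sum of two line bundles that are not pseudo-effective. A very general member near $E_1$ is conjugate to members near $E_0$, and those receive no non-zero morphism from a direct image.

The strategy of comparing an analytic obstruction near a split bundle with an algebraic property of the general member was used by Du-Xie \cite{DX} in their counterexample to Griffiths' conjecture (see \cite{OAI} for other counterexamples). Their bundle has negative Euler characteristic on an abelian surface, so by Nakano's vanishing theorem it has no Nakano positive deformation. The main new point here is the Nakano positive member. We obtain it by applying Simpson's theorem \cite{Sim88} to a Higgs bundle built from Hirzebruch's configuration of four elliptic curves \cite{Hir}.

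Two questions are not settled here. We do not know whether $U$ in Theorem \ref{Thm:Local} can be any relatively compact coordinate ball when $h$ is Nakano positive everywhere. Nor do we know whether Theorem \ref{Thm:Global} extends to arbitrary semi-positive metrics on compact K\"ahler total spaces.

\section{The local converse of Berndtsson's theorem}\label{Sec:Local}

In this section, we prove Theorem \ref{Thm:Local}. If $r=1$, it suffices to take $X=U\times\PP^1$, $L=p^*E\otimes K_{X/U}^{-1}$, $\Omega=U\times\CC$ and $\varphi=-\log h+2\log(1+|z|^2)+\log\pi$. We therefore assume $r\geq2$, and set
$$q:=mr,\quad b:=q+2r,\quad N:=br,\quad \alpha:=\frac{r+1}{N},\quad \beta:=1-\frac1n.$$
Then $n=r+b(r-1)>b$, and
\begin{equation}\label{Eq:Numbers}
N=n+r+q,\qquad \frac1n<\alpha<1,\qquad N\alpha+n\beta=n+r.
\end{equation}

\subsection{A unitary local system}

Consider the bundle
$$\calG:=\calO(2)^{\oplus r}\oplus\calO(1)^{\oplus(n-r)}$$
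of degree $n+r$ on $\PP^1$. We trivialize it over $\CC_z$ so that the sections of $\calO(k)$ are the polynomials of degree at most $k$, and we regard $\CC^r$ as $\CC^r\oplus0\subset\CC^n$. Then
$$H^0(\PP^1,K_{\PP^1}\otimes\calG)=\{u\,dz:u\in\CC^r\},\qquad \calP:=H^0(\PP^1,\calG(-1))=\CC^n\oplus z\CC^r.$$
Fix distinct points $a_1^0,\dots,a_N^0\in\CC$. For linear forms $\lambda_1,\dots,\lambda_N$ on $\CC^n$, define
$$Q:=\Big\{c\in\CC^N:\sum_ic_i\lambda_i\big(v(a_i^0)\big)=0\text{ for all }v\in\calP\Big\}.$$

\begin{lemma}\label{Lemma:Generic}
The forms $\lambda_i$ can be chosen so that:
\begin{itemize}
\item[(a)] any $r$ of the restrictions $\lambda_i|_{\CC^r}$ are linearly independent;
\item[(b)] any $n+r$ of the forms $v\mapsto\lambda_i(v(a_i^0))$ on $\calP$ are linearly independent, and hence $\dim Q=q$;
\item[(c)] the map $\CC^r\otimes Q\to\CC^N$, $u\otimes c\mapsto(c_i\lambda_i(u))_i$, is injective.
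\end{itemize}
\end{lemma}

\begin{proof}
It suffices to show that each condition defines a non-empty Zariski open set of tuples $(\lambda_i)$. This is clear for (a). For (b), fix a set of $n+r$ indices. The corresponding forms are independent if the $\lambda_i$ are coordinate functions, with each of the first $r$ coordinates used twice and each of the others once.

For (c), regard an element of $\CC^r\otimes\CC^N$ as a tuple $(u_1,\dots,u_N)$ of vectors in $\CC^r$. The condition says that the linear system
$$\sum_i\lambda_i\big(v(a_i^0)\big)u_i=0\quad(v\in\calP),\qquad\lambda_i(u_i)=0\quad(1\leq i\leq N)$$
has only the zero solution, so it is Zariski open. To find an example, divide the indices into $b$ blocks of size $r$. Choose the last $n-r=b(r-1)$ components of the $\lambda_i$ so that the equations with $v\in0\oplus\CC^{n-r}$ say that $u_i$ is constant on each block. Choose the first $r$ components so that the $\lambda_i|_{\CC^r}$ in each block form a basis of $(\CC^r)^*$. Then every solution is zero.
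\end{proof}

We fix such a choice and view $\lambda_i$ as a linear form on the fiber of $\calG$ at $a_i^0$.

\begin{lemma}\label{Lemma:Stable}
Let $\calW\subset\calG$ be a subbundle of rank $k$, where $0<k<n$. Let $\nu$ be the number of indices $i$ such that $\lambda_i$ is non-zero on the fiber of $\calW$ at $a_i^0$. Then
$$\deg\calW-\beta k<\alpha\nu.$$
\end{lemma}

\begin{proof}
The left side equals $\deg\calW-k+k/n$, so we may assume $\deg\calW\geq k$. Write $\calW$ as a sum of line bundles. Their degrees are at most $2$. Let $s$ be the number of summands of degree $2$, so that the left side is at most $s+k/n$.

If $s\geq1$, all fibers of $\calW$ over $\CC$ contain a fixed $s$-dimensional subspace of $\CC^r$. By (a), at most $r-s$ of the $\lambda_i$ vanish on it. Hence
$$\alpha\nu\geq r+1-\alpha(r-s)\geq s+1>s+k/n.$$
If $s=0$, then $\calW\cong\calO(1)^{\oplus k}$, and $H^0(\calW(-1))$ is a $k$-dimensional subspace of $\calP$. By (b), $\nu\geq N-(n+r-k)=q+k$. Hence $\alpha\nu>k/n$.
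\end{proof}

At $a_i^0$, assign the weight $0$ to $\ker\lambda_i$ and the weight $-\alpha$ to the quotient. At $\infty$, assign the weight $-\beta$ to the whole fiber. By \eqref{Eq:Numbers} and Lemma \ref{Lemma:Stable}, $\calG$ becomes a stable parabolic bundle of parabolic degree zero. (Our weights lie in $(-1,0]$. An elementary modification converts them to the usual range $[0,1)$.)

By the theorem of Mehta-Seshadri \cite{MS}, valid in every genus \cite{Biq,Sim90}, such a parabolic bundle comes from a unitary local system. Explicitly, there is a unitary local system $\VV$ on $\CC\setminus\{a_1^0,\dots,a_N^0\}$ whose associated holomorphic bundle is $\calG$, and $\calG$ has holomorphic frames
\begin{equation}\label{Eq:Frames}
\big((z-a_i)^{-\alpha}\epsilon_1,\epsilon_2,\dots,\epsilon_n\big)\ \text{ near }a_i,\qquad
\big(z^\beta\epsilon_1,\dots,z^\beta\epsilon_n\big)\ \text{ near }\infty,
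\end{equation}
where $a_i=a_i^0$. In each case $(\epsilon_j)$ is a multivalued orthonormal flat frame. At $a_i^0$, the last $n-1$ vectors span $\ker\lambda_i$.

Now we let the punctures move. Let $B\subset\CC^N$ be a polydisc centered at $a^0$ on which the coordinates $a_i$ remain distinct. The family of punctured planes over $B$ is topologically trivial, so $\VV$ extends to its total space. The frames \eqref{Eq:Frames} extend $\calG$ to a holomorphic bundle on $B\times\PP^1$. We denote its restriction to $\{a\}\times\PP^1$ by $\calG_a$.

\subsection{The period map}

Let $d:=Nn$. For $a\in B$, let $C_a$ be the compact Riemann surface of the functions $(z-a_i)^{1/d}$. It is the smooth connected complete intersection
$$C_a=\big\{[y_0:\dots:y_N]\in\PP^N: y_1^d+a_1y_0^d=\dots=y_N^d+a_Ny_0^d\big\},$$
with $z=a_i+(y_i/y_0)^d$. The map $z:C_a\to\PP^1$ is Galois with group $G=(\ZZ/d\ZZ)^N$. It has ramification index $d$ over $a_1,\dots,a_N,\infty$ and is unramified elsewhere. The curves $C_a$ form a smooth family $C\to B$. Since $d\alpha$ and $d\beta$ are integers, the pull-back of $\VV$ extends to a $G$-equivariant unitary local system on $C$. We still call it $\VV$, and we write $V$ for the associated flat Hermitian bundle.

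Consider the Hodge bundle with fibers
$$H_a:=H^0(C_a,K_{C_a}\otimes V)^G,$$
equipped with the $L^2$ norm. Its elements are the pull-backs of the square integrable holomorphic $\VV$-valued $1$-forms on $\CC\setminus\{a_1,\dots,a_N\}$. Since $0<\alpha,\beta<1$, it follows from \eqref{Eq:Frames} that
\begin{equation}\label{Eq:Hodge}
H_a=H^0(\PP^1,K_{\PP^1}\otimes\calG_a).
\end{equation}
In particular, this bundle has rank $r$.

\begin{proposition}\label{Prop:Period}
Let $\theta_1,\dots,\theta_m:\CC^r\to\CC^q$ be linear maps. There exist a ball $U\subset\CC^m$ centered at $0$, a holomorphic map $a:U\to B$ with $a(0)=a^0$, and a holomorphic frame of the bundle $\{H_{a(t)}\}_{t\in U}$ in which
$$\|u\|_t^2=|u|^2-\Big|\sum_jt_j\theta_ju\Big|^2,\qquad u\in\CC^r.$$
\end{proposition}

\begin{proof}
We use classical Hodge theory \cite[Chapters 6 and 10]{Voi}, which applies equally to unitary coefficients (see also \cite[Section 5.1]{LL}). The space $H^1(C_a,\VV)^G$ and its Hermitian intersection form do not depend on $a$. The subspace $H_a$ varies holomorphically, and the form restricts on it to the $L^2$ inner product. At $a^0$, we have an orthogonal decomposition
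$$H^1(C_{a^0},\VV)^G=H\oplus H',\qquad H:=H_{a^0},\quad H'\cong H^1(C_{a^0},V)^G,$$
and the form is negative definite on $H'$. Therefore $H_a$ is the graph of a linear map $Z(a):H\to H'$, where $Z$ is holomorphic and $Z(a^0)=0$. Moreover,
\begin{equation}\label{Eq:Graph}
\|u+Z(a)u\|_a^2=|u|^2-|Z(a)u|^2.
\end{equation}
We claim that $\dim H'=q$ and that $Z:B\to\Hom(H,H')$ is a submersion at $a^0$.

By Serre duality, the dual of $H'$ is $H^0(C_{a^0},K\otimes V^*)^G$. This is the space of square integrable holomorphic $\VV^*$-valued $1$-forms $w$ on the punctured plane. By the frames dual to \eqref{Eq:Frames}, these are the meromorphic sections of $K_{\PP^1}\otimes\calG^*$ with at most simple poles at $a_1^0,\dots,a_N^0,\infty$, whose residue at $a_i^0$ is a multiple $c_i\lambda_i$ of $\lambda_i$. Equivalently, $w$ is a meromorphic section of $K_{\PP^1}\otimes\calG(-1)^*$ with these residues and no other poles. This bundle has no non-zero holomorphic section, so $w$ is determined by $c=(c_i)$. By Serre duality on $\PP^1$, a given $c$ occurs exactly when the residues annihilate $\calP$. Thus $(H')^*\cong Q$, and $\dim H'=q$.

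The derivative $\pd Z/\pd a_i$ at $a^0$ is the cup product with the Kodaira-Spencer class. Let $\chi(z)$ be a cut-off function that equals $1$ near $a_i^0$ and is supported in a small disc. The vector field $\pd/\pd a_i+\chi\,\pd/\pd z$ annihilates $z-a_j$ near the $j$-th puncture, for every $j$, and annihilates $z$ near $\infty$. Hence it lifts smoothly to $C$, and the Kodaira-Spencer class is represented by $\bar\pd\chi\otimes\pd/\pd z$. For $u\,dz\in H$ and $w$ as above, Stokes' theorem gives
$$\Big\langle\frac{\pd Z}{\pd a_i}(a^0)(u\,dz),w\Big\rangle=\pm|G|\int_\CC\bar\pd\chi\wedge w(u)=\pm2\pi\sqrt{-1}\,|G|\,c_i\lambda_i(u).$$
Up to a non-zero constant, the transpose of $dZ(a^0)$ is therefore the map in Lemma \ref{Lemma:Generic}(c). That map is injective, which proves the claim.

Identify $H$ with $\CC^r$ and $H'$ with $\CC^q$ by orthonormal bases. Using a local holomorphic section of $Z$, we find $a(t)$ with $a(0)=a^0$ and $Z(a(t))=\sum_jt_j\theta_j$. The proposition follows from \eqref{Eq:Graph}.
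\end{proof}

\subsection{From the curvature to the metric}

\begin{proof}[The proof of Theorem \ref{Thm:Local}]
Write $h$ in a normal frame at $y$. Since $\mathcal{N}_h$ is positive definite on a space of dimension $q$, there exist $\delta>0$ and linear maps $\theta_j:\CC^r\to\CC^q$ such that
\begin{equation}\label{Eq:Split}
\mathcal{N}_h(u_1,\dots,u_m)=\delta\sum_j|u_j|^2+\Big|\sum_j\theta_ju_j\Big|^2.
\end{equation}
We apply Proposition \ref{Prop:Period} and pull back $C$, $V$, $\calG$ and the Hodge bundle to $U$, keeping the same notation. The ball $U$ will be shrunk when necessary.

\textbf{Step 1: a family of positive metrics.} Let $D_\infty:=\{y_0=0\}\subset C$ and $M:=\calO_C(d\beta D_\infty)$. For $\eta\geq0$, we give the canonical section of $M$ the squared length $e^{-\rho_\eta}$, where
$$\rho_\eta:=d\beta\log\Big(1+\eta\sum_{i=1}^N|y_i/y_0|^2\Big)=d\beta\log\Big(1+\eta\sum_{i=1}^N|z-a_i(t)|^{2/d}\Big).$$
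For $\eta>0$, this metric is the pull-back of a Fubini-Study metric on $\calO_{\PP^N}(d\beta)$. So it is smooth, $G$-invariant and semi-positive, and it is positive on each $C_t$. Define
$$X:=\PP(V)\to C\to U,\qquad L:=\calO_V(n+1)\otimes(\det V)^{-1}\otimes M.$$
Let $h_{L,\eta}$ be the induced metric on $L$, multiplied by $e^{-\delta|t|^2}$. Since $V$ is flat, for $\eta>0$ we have
\begin{equation}\label{Eq:CurvL}
\sqrt{-1}\,\Theta(h_{L,\eta})=\omega_\eta+\delta\sqrt{-1}\,\pd\bar\pd|t|^2,
\end{equation}
where $\omega_\eta$ is semi-positive on $X$ and positive on each fiber $X_t$.

We have $K_{X/C}\otimes L=\calO_V(1)\otimes M$, and hence
$$H^0(X_t,K_{X_t}\otimes L)=H^0(C_t,K_{C_t}\otimes V\otimes M).$$
By unitary invariance, integration along the fibers of $X\to C$ returns the metric of $V$ up to a universal constant. We absorb this constant into $h_{L,\eta}$. The squared $L^2$ norm is then
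\begin{equation}\label{Eq:Norm}
e^{-\delta|t|^2}\int_{C_t}|u|^2e^{-\rho_\eta}.
\end{equation}
For $\eta>0$, the $G$-invariant sections are the holomorphic $\VV$-valued $1$-forms on the punctured plane for which \eqref{Eq:Norm} is finite. The function $\rho_\eta$ is bounded near each $a_i(t)$, and equals $\beta\log|z|^2+O(1)$ near $\infty$. By \eqref{Eq:Frames}, these forms are again the holomorphic sections of $K_{\PP^1}\otimes\calG_t$. Comparing with \eqref{Eq:Hodge}, we see that $p_*(K_{X/U}\otimes L)^G$ is the Hodge bundle.

\textbf{Step 2: the limit $\eta\to0$.} For $\eta\geq0$, let $h_\eta(t)$ be the metric \eqref{Eq:Norm} on the Hodge bundle, written in the frame of Proposition \ref{Prop:Period}. This frame is normal for $h_0$, and \eqref{Eq:Split} says that $\pd\bar\pd h_0(0)=\pd\bar\pd h(0)$.

The $2$-jet of $h_\eta$ at $0$ converges to that of $h_0$ as $\eta\to0$. Indeed, for a holomorphic section $u$ of the Hodge bundle, $|u|^2$ is a smooth family of area forms on the compact curves $C_t$. Away from $D_\infty$, we have $e^{-\rho_\eta}\to1$ smoothly. Near a point of $D_\infty$, we use the coordinates $t$ and $\xi=y_0/y_1$, in which
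$$e^{-\rho_\eta}=\left(\frac{|\xi|^2}{|\xi|^2+\eta g(t,\xi)}\right)^{d\beta}$$
with $g\geq1$ smooth. The $t$-derivatives of this function are locally bounded uniformly in $\eta$, and tend to $0$ for $\xi\neq0$. The assertion follows from a partition of unity and dominated convergence.

We change the frame by a matrix that is affine in $t$ and tends to the identity as $\eta\to0$, so that the frame becomes normal for $h_\eta$. Then
\begin{equation}\label{Eq:Jets}
(h-h_\eta)(0)=0,\qquad d(h-h_\eta)(0)=0,\qquad\lim_{\eta\to0}\pd\bar\pd(h-h_\eta)(0)=0.
\end{equation}

\textbf{Step 3: the correction.} For a smooth real $G$-invariant function $\chi$ on $X$, let $T_\chi^\eta(t)$ be the matrix, in this frame, of the Hermitian form
$$u\mapsto\int_{X_t}\chi\,|u|^2_{h_{L,\eta}}.$$
The matrices $T^0_\chi(0)$ span the space of Hermitian $r\times r$ matrices. Otherwise, a basis $s_1,\dots,s_r$ of invariant sections on $X_0$ would satisfy a non-trivial relation $\sum A_{jk}s_j\overline{s_k}=0$. This is impossible, since the $s_j$ are linearly independent holomorphic sections of a line bundle on a connected manifold.

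Choose $\chi_1,\dots,\chi_{r^2}$ such that the matrices $T^0_{\chi_l}(0)$ form a basis. We have $T^\eta_{\chi_l}(0)\to T^0_{\chi_l}(0)$. So for each small $\eta>0$, the equation
$$\sum_lx_l(t)\,T^\eta_{\chi_l}(t)=h(t)-h_\eta(t)$$
has a unique smooth real solution $(x_l)$ near $t=0$. By \eqref{Eq:Jets}, $x_l(0)=0$, $dx_l(0)=0$, and $\pd\bar\pd x_l(0)\to0$ as $\eta\to0$. Define
$$h_L:=\Big(1+\sum_lx_l(t)\chi_l\Big)h_{L,\eta}.$$
This is a smooth $G$-invariant metric near $X_0$, and its $L^2$ metric on the invariant sections is exactly $h$. At the points of $X_0$, its curvature differs from \eqref{Eq:CurvL} by $-\sum_l\chi_l\sqrt{-1}\,\pd\bar\pd x_l(0)$. We fix $\eta$ so small that
$$\sqrt{-1}\,\Theta(h_L)\geq\omega_\eta+\frac\delta2\sqrt{-1}\,\pd\bar\pd|t|^2>0\quad\text{at the points of }X_0.$$
Since $p$ is proper, $h_L$ is positive after shrinking $U$. This proves (ii).

\textbf{Step 4: the pseudoconvex domain.} Over the set of $(t,z)\in U\times\CC$ with $z\neq a_i(t)$ for all $i$, the group $G$ acts freely on $X$, with quotient $\PP(\calG)$. The Hermitian bundle $(L,h_L)$ descends to this quotient. By the Oka-Grauert principle, $\calG$ is holomorphically trivial on $U\times\CC$. After removing a coordinate hyperplane from $\PP^{n-1}$, we are left with
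$$\Omega=\big\{(t,z,z')\in U\times\CC\times\CC^{n-1}:z\neq a_i(t)\text{ for all }i\big\}.$$
This is the complement of a hypersurface in a convex domain, so it is pseudoconvex. The bundle $L$ is trivial on $\Omega$, and $h_L=e^{-\varphi}$ with $\varphi$ smooth and strictly psh.

If $f\in A^2(\Omega_t;e^{-\varphi_t})$, then $f\,dz\wedge dz'$ pulls back to a square integrable invariant holomorphic section of $K_{X_t}\otimes L$ outside a hypersurface of $X_t$. Such a section extends to $X_t$. Conversely, every invariant section descends to $\Omega_t$. The two norms agree up to a fixed constant, which we absorb into $\varphi$. The frame used in Step 3 gives the functions $f_1,\dots,f_r$. This proves (i).
\end{proof}

\section{The failure of the global converse}\label{Sec:Global}

In this section, we prove Theorem \ref{Thm:Global}. We use additive notation for the classes of divisors and line bundles.

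\subsection{A family of vector bundles}

Let $\zeta:=e^{\pi\sqrt{-1}/3}$ and $A:=(\CC/\ZZ[\zeta])^2$. Following Hirzebruch \cite{Hir}, consider the linear forms
$$\ell_1=z_1,\qquad\ell_2=z_2,\qquad\ell_3=z_1-z_2,\qquad\ell_4=z_1-\zeta z_2.$$
Let $F_i\subset A$ be the kernel of $\ell_i:A\to\CC/\ZZ[\zeta]$. The determinant of any two of these forms is a unit of $\ZZ[\zeta]$. Hence any two of the elliptic curves $F_i$ meet only at the origin, and they do so transversally. On the blow-up $\widehat A$ of the origin, their strict transforms $\widehat F_i$ are disjoint.

By Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz}, there is a finite cover $Y\to\widehat A$ by a smooth projective surface such that $\widehat F_i$ pulls back to $3D_i$ and the exceptional curve pulls back to $3D_0$, where $D_0,\dots,D_4$ are effective divisors. We will not need them to be reduced. Let $\pi:Y\to A$ be the composite map, and set
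$$\Phi_i:=D_0+D_i=\tfrac13\pi^*F_i,\qquad\kappa:=\Phi_1+\dots+\Phi_4,\qquad\nu:=\tfrac19\deg\pi.$$
Then
$$\Phi_i^2=D_0\cdot\Phi_i=0,\qquad\Phi_i\cdot\Phi_j=\nu\ \ (i\neq j),\qquad D_i\cdot\kappa=3\nu,\qquad\kappa^2=12\nu$$
for $1\leq i,j\leq4$. On an abelian surface, a class with non-negative square and positive degree is nef. Therefore the following classes, all pulled back from $A$, are nef:
\begin{gather*}
\kappa,\qquad N_i:=\tfrac12\kappa-\Phi_i\quad(1\leq i\leq4),\\
R_1:=4\Phi_1+4\Phi_2-\Phi_3-\Phi_4,\qquad R_2:=4\Phi_3+4\Phi_4-\Phi_1-\Phi_2.
\end{gather*}
Indeed, $N_i^2=0$, $N_i\cdot\kappa=3\nu$, $R_j^2=2\nu$ and $R_j\cdot\kappa=18\nu$.

Choose an ample $\QQ$-class $\Gamma$ so small that $\Gamma\cdot R_j<2\nu$ for $j=1,2$. All the properties above are preserved under a further finite cover of $Y$. By the Bloch-Gieseker lemma \cite[Theorem 4.1.10]{Laz}, we may therefore assume that there is a line bundle $M$ on $Y$ with
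\begin{equation}\label{Eq:M}
c_1(M)=\Gamma-\tfrac13\kappa.
\end{equation}

For $s\in\CC$, consider the non-zero linear forms
$$\ell_1^s:=\ell_1,\quad\ell_2^s:=s\ell_2+(1-s)\ell_1,\quad\ell_3^s:=\ell_3,\quad\ell_4^s:=s\ell_4+(1-s)\ell_3.$$
With $D:=2D_0+D_1+\dots+D_4$, define
$$W_s:=\big\{u\in\calO_Y(D)^{\oplus2}:\ell_i^s(u)\in\calO_Y(D-D_i)\text{ for }1\leq i\leq4\big\},\qquad E_s:=W_s\otimes M.$$
The divisors $D_1,\dots,D_4$ are disjoint. Near $D_i$, the form $\ell_i^s$ and any complementary form identify $W_s$ with $\calO(2D_0)\oplus\calO(2D_0+D_i)$. Thus the $E_s$ are the restrictions of an algebraic vector bundle $\calE$ of rank two on $Y\times\CC$.

For $s=0$, the forms $(\ell_3,\ell_1)$ give a global splitting
\begin{equation}\label{Eq:W0}
W_0\cong\calO(\Phi_1+\Phi_2)\oplus\calO(\Phi_3+\Phi_4).
\end{equation}
Accordingly $E_0=L_1\oplus L_2$, and
\begin{equation}\label{Eq:NotPsef}
L_j\cdot R_j=4\nu+\Gamma\cdot R_j-6\nu<0,\qquad j=1,2.
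\end{equation}
Hence neither $L_1$ nor $L_2$ is pseudo-effective.

\subsection{A Nakano positive member}

A \textit{Higgs bundle} is a holomorphic bundle $V$ with a holomorphic map $\theta:V\to V\otimes\Omega^1$ such that $\theta\wedge\theta=0$. It is \textit{stable} if every non-zero $\theta$-invariant subsheaf of smaller rank has smaller slope.

\begin{theorem}[{Simpson \cite[Theorem 1, Proposition 3.4 and Section 8]{Sim88}}]\label{Thm:Simpson}
A stable Higgs bundle $(V,\theta)$ of rank $k$ on a compact K\"ahler surface has a Hermitian metric, unique up to a conformal factor, for which the trace-free part of $\Lambda(\Theta+[\theta,\theta^*])$ vanishes. If $(k-1)c_1(V)^2=2kc_2(V)$, then the trace-free part of $\Theta+[\theta,\theta^*]$ itself vanishes.
\end{theorem}

For a local section $u=(u_1,u_2)$ of $W_1$, define the meromorphic $1$-form
$$\theta(u):=u_1\,\pi^*dz_2-u_2\,\pi^*dz_1.$$
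This form is in fact holomorphic. To see this near a point of $D$, choose $i\geq1$ such that the point lies on $D_0+D_i$ and on no other $D_j$. Take affine coordinates $(\xi_1,\xi_2)$ on $A$, centered at the image of the point, with $d\xi_1=d\ell_i$. In these coordinates $\theta$ has the same expression, up to a constant factor. If $f_0$ and $f_i$ are local equations of $D_0$ and $D_i$, then
$$\pi^*\xi_1\in(f_0^3f_i^3),\qquad\pi^*\xi_2\in(f_0^3),\qquad u_1\in f_0^{-2}\calO,\qquad u_2\in f_0^{-2}f_i^{-1}\calO.$$
So $\pi^*d\xi_1$ is divisible by $f_0^2f_i^2$ and $\pi^*d\xi_2$ by $f_0^2$, and the poles cancel.

Thus $\theta:W_1\to\Omega_Y^1$ is an injective map of sheaves. We regard it as a Higgs field on
$$V:=W_1\oplus\calO_Y,$$
which maps the first summand to the second and vanishes on the second.

\begin{lemma}\label{Lemma:Higgs}
For small $\varepsilon>0$, the Higgs bundle $(V,\theta)$ is stable with respect to the K\"ahler class $\kappa+\varepsilon\Gamma$.
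\end{lemma}

\begin{proof}
We first compute slopes with respect to $\kappa$. By \eqref{Eq:W0}, $c_1(V)=\kappa$, so $V$ has slope $4\nu$. Since $\theta$ is injective on $W_1$, every non-zero saturated invariant subsheaf contains $\calO_Y$. If it is proper, it is either $\calO_Y$, of slope $0$, or $S\oplus\calO_Y$ with $S\subset W_1$ saturated of rank one. We claim that $S\cdot\kappa\leq6\nu$.

The generic fiber of $S$ defines a rational map $Y\dashrightarrow\PP^1$. It is given by a pair $u=(u_1,u_2)$ of sections of a line bundle $P$ with no common curve of zeros. By the definition of $W_1$,
$$S\cong P^{-1}(2D_0+G_1+\dots+G_4),$$
where $G_i$ is the largest divisor with $0\leq G_i\leq D_i$ along which $\ell_i(u)$ vanishes.

If $\ell_i(u)\equiv0$ for some $i$, then $P$ is trivial and $u$ is constant. Hence $G_j=0$ for $j\neq i$, and $S\cdot\kappa=3\nu$. Otherwise, each $P-G_i$ is effective. Since $N_i$ is nef and $G_i\cdot\Phi_i=0$, we get
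$$P\cdot N_i\geq G_i\cdot N_i=\tfrac12G_i\cdot\kappa.$$
As $\sum_iN_i=\kappa$, summation gives $P\cdot\kappa\geq\frac12\sum_iG_i\cdot\kappa$. Therefore
$$S\cdot\kappa=\sum_{i=1}^4G_i\cdot\kappa-P\cdot\kappa\leq\frac12\sum_{i=1}^4D_i\cdot\kappa=6\nu,$$
as claimed.

So every non-zero invariant subsheaf of smaller rank has $\kappa$-slope at most $3\nu<4\nu$. The $\Gamma$-degrees of subsheaves of $V$ are bounded above, and the lemma follows.
\end{proof}

\begin{proposition}\label{Prop:Nakano}
For all $s$ sufficiently close to $1$, the bundle $E_s$ has a Nakano positive metric.
\end{proposition}

\begin{proof}
The Chern classes of $W_s$ do not depend on $s$. By \eqref{Eq:W0},
$$c_1(V)^2=12\nu,\qquad c_2(V)=(\Phi_1+\Phi_2)\cdot(\Phi_3+\Phi_4)=4\nu.$$
Hence Theorem \ref{Thm:Simpson} with $k=3$ gives a metric on $V$ such that
$$\Theta+[\theta,\theta^*]=\gamma\cdot\mathrm{Id},\qquad\gamma:=\tfrac13\tr\Theta.$$
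The automorphism $(-1)\oplus1$ of $V$ changes $\theta$ into $-\theta$, so it preserves this equation and the metric on $\det V$. By uniqueness it is an isometry. Thus $W_1$ is orthogonal to $\calO_Y$. Writing $\theta=\sum_j\theta_jdt_j$ in local coordinates, we find that the curvature of $W_1$ is
$$\sum_{j,k}\theta_k^*\theta_j\,dt_j\wedge d\bar t_k+\gamma\cdot\mathrm{Id}.$$
The Nakano form of the first term is $|\sum_j\theta_ju_j|^2\geq0$. The form $\frac{\sqrt{-1}}{2\pi}\gamma$ represents $\kappa/3$. By \eqref{Eq:M} and the $\pd\bar\pd$-lemma, $M$ has a metric for which $\sqrt{-1}(\Theta_M+\gamma)$ is a K\"ahler form. The product metric on $E_1=W_1\otimes M$ is then Nakano positive.

Extend this metric smoothly to $\calE$. Since $Y$ is compact, its restriction to $E_s$ is Nakano positive for $s$ near $1$.
\end{proof}

\subsection{The members near the split bundle}

By a \textit{psh form} on a holomorphic bundle, we mean a measurable field $g$ of semi-positive Hermitian forms with the following property: for every holomorphic section $\xi$ on a connected open set, $\log g(\xi,\xi)$ agrees almost everywhere with a psh function or with $-\infty$. We identify forms that agree almost everywhere, and we allow $g$ to be degenerate at every point. The next lemma is a variant, for such forms, of the obstruction of Du-Xie \cite{DX}.

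\begin{lemma}\label{Lemma:Obstruction}
For all $s$ sufficiently close to $0$, the only psh form on $E_s^*$ is zero.
\end{lemma}

\begin{proof}
Suppose that $s_k\to0$ and that $g_k$ is a non-zero psh form on $E_{s_k}^*$. Fix a smooth metric on $\calE^*$ and a volume form on $Y$, and normalize $g_k$ by $\int_Y\tr g_k=1$. Cover $Y$ by finitely many balls over which $\calE^*$ has a holomorphic frame $\xi_1(s),\xi_2(s)$ for small $s$, with $\xi_j(0)$ a frame of $L_j^{-1}$.

Let $\xi$ be a constant linear combination of $\xi_1$ and $\xi_2$. The functions $g_k(\xi,\xi)$ are psh and bounded in $L^1_{\mathrm{loc}}$. So they are locally uniformly bounded, and relatively compact in $L^1_{\mathrm{loc}}$. By polarization, after passing to a subsequence, the matrices of $g_k$ converge in $L^1_{\mathrm{loc}}$ and almost everywhere on each ball. The limits define a semi-positive form $g$ on $E_0^*$ with $\int_Y\tr g=1$. In particular, $g$ is non-zero on $L_j^{-1}$ for some $j$.

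On each ball, $\log g(\xi_j,\xi_j)$ is an almost everywhere limit of psh functions that are locally uniformly bounded above. Hence it agrees almost everywhere with a psh function or with $-\infty$. Since $Y$ is connected, the second case occurs on no ball. These psh functions are the local weights of a semi-positive singular metric on $L_j$. This contradicts \eqref{Eq:NotPsef}.
\end{proof}

\subsection{Conjugation of direct images}

We need the following singular version of Berndtsson's theorem.

\begin{theorem}[{\cite{BP,PT}, \cite[Theorem 21.1]{HPS}}]\label{Thm:HPS}
Let $p:X\to Y$ be a surjective morphism of projective manifolds, and let $h_L$ be a singular metric on $L$ with semi-positive curvature. Then $\calF=p_*(K_{X/Y}\otimes L\otimes\calI(h_L))$ has a singular Hermitian metric of semi-positive curvature. In particular, on the locus where $\calF$ is locally free, $\calF^*$ has a psh form that is positive definite almost everywhere.
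\end{theorem}

We also need to replace a K\"ahler current by an algebraic metric. This is a standard consequence of the argument of Demailly-Peternell-Schneider \cite{DPS} and the strong openness theorem of Guan-Zhou \cite{GZ}. We include the proof.

\begin{lemma}\label{Lemma:Algebraic}
If the curvature of $h_L$ is a K\"ahler current on a projective manifold $X$, then $L$ has an algebraic metric with the same multiplier ideal sheaf.
\end{lemma}

\begin{proof}
Write $h_L=e^{-\varphi}$ locally. For large $j$, strong openness gives $\calI((1+\frac1j)\varphi)=\calI(\varphi)$. Also for large $j$, the sheaf $L^j\otimes\calI((j+1)\varphi)$ is generated by finitely many global sections $g_l$, by Nadel's vanishing theorem and Castelnuovo-Mumford regularity. Let $\psi:=\log\sum_l|g_l|^2$.

By the Ohsawa-Takegoshi theorem, $\psi\geq(j+1)\varphi-O(1)$ locally. Hence $\calI(\psi/j)\supset\calI(\varphi)$. Conversely, distinguishing the cases $\psi\leq j\varphi$ and $\psi>j\varphi$, we get
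$$e^{-\varphi}\leq e^{-\psi/j}+e^{\psi-(j+1)\varphi}.$$
The last term is locally integrable, so $\calI(\psi/j)\subset\calI(\varphi)$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{Thm:Global}]
The surface $Y$ and the bundle $\calE$ on $Y\times\CC$ are defined over a countable algebraically closed subfield $\Bbbk\subset\CC$. By Proposition \ref{Prop:Nakano}, we can choose $s\notin\Bbbk$ such that $E:=E_s$ is Nakano positive. By Lemma \ref{Lemma:Obstruction}, we can choose $s'\notin\Bbbk$ such that $E_{s'}^*$ has no non-zero psh form. Both numbers are transcendental over $\Bbbk$, so there is a field automorphism $\sigma$ of $\CC$ over $\Bbbk$ with $\sigma(s)=s'$. Base change by $\sigma$ gives
$$Y^\sigma=Y,\qquad E^\sigma=E_{s'}.$$

Let $(X,p,L,h_L)$ be as in the theorem, and suppose that there is a non-zero morphism
$$\calF:=p_*(K_{X/Y}\otimes L\otimes\calI(h_L))\to E.$$
By Lemma \ref{Lemma:Algebraic}, we may assume that $h_L$ is defined by sections $g_l\in H^0(X,L^j)$. By GAGA, all these data are algebraic. The sheaf $\calI(h_L)$ is computed from a log resolution of the ideal generated by the $g_l$ \cite[Section 9.3.D]{Laz}. So its formation commutes with base change by $\sigma$, as does the formation of direct images. Therefore
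$$\calF^\sigma=p^\sigma_*\big(K_{X^\sigma/Y}\otimes L^\sigma\otimes\calI(h_L')\big),$$
where $h_L'$ is the algebraic metric defined by the sections $g_l^\sigma$. Moreover, we obtain a non-zero morphism $\calF^\sigma\to E_{s'}$.

The torsion-free sheaf $\calF^\sigma$ is locally free outside a finite set. There we pull back the form given by Theorem \ref{Thm:HPS} under the dual morphism $E_{s'}^*\to(\calF^\sigma)^*$. Psh functions extend across isolated points of a surface, so the result is a non-zero psh form on $E_{s'}^*$. This contradicts the choice of $s'$.

Finally, a semi-ample line bundle has a smooth algebraic metric, whose multiplier ideal sheaf is trivial. This gives the last assertion of the theorem.
\end{proof}

\begin{remark}
The bundles $E_s$ and $E_{s'}$ share every property that is invariant under automorphisms of $\CC$. For example, $E_{s'}$ is ample and $H^i(Y,K_Y\otimes E_{s'}\otimes P)=0$ for all $i>0$ and all nef line bundles $P$. However, $E_{s'}$ is not even Griffiths semi-positive. So the existence of a Nakano positive metric cannot be characterized by vanishing theorems of this kind, or by any other purely algebraic condition. This contrasts with the analytic characterization by $L^2$ estimates in \cite{DNWZ}.
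\end{remark}

\section{The case of curves}\label{Sec:Curves}

We finish by showing that the surface in Theorem \ref{Thm:Global} cannot be replaced by a curve. The proof is a covering argument of a familiar kind.

\begin{proposition}
Let $E$ be an ample vector bundle on a smooth projective curve $Y$. There exist a projective manifold $X$, a surjective morphism $p:X\to Y$ and an ample line bundle $L$ on $X$ such that $E$ is a direct summand of $p_*(K_{X/Y}\otimes L)$.
\end{proposition}

\begin{proof}
Let $E_1,\dots,E_k$ be the graded pieces of the Harder-Narasimhan filtration. Since $E$ is ample, their slopes satisfy $\mu_1>\dots>\mu_k>0$. Choose a rational number $\mu\in(0,\mu_k)$ and a set $\Sigma\subset Y$ of $N>\max\{\mu_1,2\}$ points. Put $w_j:=(\mu_j-\mu)/N\in(0,1)$, and choose an integer $d$ with $dw_j\in\ZZ$ for all $j$. Let $\pi:Y'\to Y$ be a Galois cover with ramification index $d$ over $\Sigma$ and no other ramification.

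Split the filtration holomorphically near each point of $\Sigma$. Let $V\subset\pi^*E$ be the sheaf of sections whose $j$-th component vanishes to order at least $dw_j$ at the points of $\pi^{-1}(\Sigma)$, for every $j$. Then $V$ is an iterated extension of the semistable bundles $\pi^*E_j(-w_j\pi^*\Sigma)$, all of slope $\mu\deg\pi$. So $V$ is semistable of positive slope.

Let $r$ be the rank of $E$. On $X:=\PP(V)$, the class $c_1(\calO_V(1))-c_1(V)/r$ is nef \cite[Proposition 6.4.11]{Laz}. The class of $L:=\calO_V(r+1)\otimes(\det V)^{-1}$ is a positive combination of this class and the class of a fiber, so $L$ is ample. Moreover,
$$p_*(K_{X/Y}\otimes L)=\pi_*(K_{Y'/Y}\otimes V).$$
Since $dw_j\leq d-1$, we have equivariant inclusions $\pi^*E\subset K_{Y'/Y}\otimes V\subset K_{Y'/Y}\otimes\pi^*E$. The invariant direct image of each outer term is $E$. Hence $E$ is the invariant part of $p_*(K_{X/Y}\otimes L)$, which is a direct summand.
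\end{proof}

\end{document}
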